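\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\qedsymbol}{\rule{6.5pt}{6.5pt}}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\cyc}{cyc}
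\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Schur expansions of the quantum and classical $\gl$-weight systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Zaitsev expanded the value of the quantum $\gl$-weight system on the $q$-symmetrizer in one-part Schur polynomials. We find the Schur expansion on the whole Hecke algebra. On the central idempotents its coefficients are $q$-Bernoulli numbers attached to skew Young diagrams. We prove that the quantum weight system tends to the classical one on every element, which had been left open, and we compute the limit. This gives a non-recursive formula for the $\gl$-weight system on each permutation, and its average over each conjugacy class. The formula for central idempotents extends to all simple Lie algebras as a deformation of Duflo's formula.
\end{abstract}

{\bf Keywords:} weight system, Hecke algebra, Reflection Equation algebra, Schur polynomial, $q$-Bernoulli numbers, Duflo isomorphism

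\section{Notation}

\subsection{Objects}

\begin{tabular}{cp{0.78\textwidth}}
$\BS_m$, $\BH_m$ & the symmetric group and its Hecke algebra over $\BC(q)$\\
$\cyc(\alpha)$ & the number of cycles of a permutation $\alpha$\\
$\la,\ka,\mu$ & partitions, with at most $N$ parts unless stated otherwise\\
$e_\la$ & the minimal central idempotent of $\BH_{|\la|}$ labelled by $\la$\\
$c(\square),h(\square)$ & the content and the hook length of a box\\
\end{tabular}

\subsection{Mappings}

\begin{tabular}{cp{0.78\textwidth}}
$w$, $\omega$ & the classical and the quantum $\gl(N)$-weight systems\\
$\tau$ & the Markov trace on $\BH_m$\\
$\chi^\la$ & an irreducible character of $\BS_m$ or of $\BH_m$\\
$\langle\cdot,\cdot\rangle$ & the Hall inner product of symmetric functions\\
\end{tabular}

\subsection{Polynomials and numbers}

\begin{tabular}{cp{0.78\textwidth}}
$\nu$, $z$ & $\nu=N-1$, \ $z=q-q^{-1}$\\
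$[k]_q$, $\{k\}$ & $[k]_q=(1-q^{-2k})/(1-q^{-2})$, \ $\{k\}=(q^k-q^{-k})/z$\\
$s_\la$, $p_k$ & Schur functions and ordinary power sums\\
$f^{\la/\mu}$ & the number of standard tableaux of shape $\la/\mu$, zero if $\mu\not\subset\la$\\
$\varphi_{\la/\mu}$ & $f^{\la/\mu}/|\la/\mu|!$\\
$(N)_{\la/\mu}$ & $\prod_{\square\in\la/\mu}(N+c(\square))$\\
$j_\ka$ & $\displaystyle\prod_{\square\in\ka}\frac{N+c(\square)}{\{N+c(\square)\}}\cdot\frac{\{h(\square)\}}{h(\square)}$, the dimension over the quantum dimension\\
\end{tabular}

\section{Introduction}

This paper gives explicit values of the $\gl$-weight system on permutations and of its quantum analogue. The former was introduced in \cite{KL,Y}, where it is computed by a recursion. Kazarian, Krasilnikov, Lando and Shapiro \cite{KKLS} conjectured a closed formula for its mean value over $\BS_m$. Zaitsev \cite{Z} proved the conjecture using the quantum weight system $\omega$ of Gurevich and Saponov \cite{GS}. He expanded the value of $\omega$ on the $q$-symmetrizer $e_{(m)}$ in one-part Schur polynomials, with $q$-Bernoulli polynomials as coefficients, and let $q\to1$.

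The $q$-symmetrizer spans a line in the $m!$-dimensional algebra $\BH_m$. We extend both steps, the expansion and the limit, to all of $\BH_m$. The answer is simplest on the center. For every partition $\la$,
\begin{equation}\label{main}
\Omega_\la:=\frac{\omega(e_\la)}{f^\la}=\frac1{j_\la}\sum_{\mu\subset\la}(N)_{\la/\mu}\,\beta_{\la/\mu}\,s_\mu(x),
\end{equation}
where $x=(x_1,\dots,x_N)$ are the Harish-Chandra variables and
\begin{equation}\label{beta}
\beta_{\la/\mu}=\left(\frac{q^{-N}}{z}\right)^{|\la/\mu|}\sum_{\mu\subset\ka\subset\la}(-1)^{|\ka/\mu|}\,\varphi_{\la/\ka}\,\varphi_{\ka/\mu}\,j_\ka .
\end{equation}
We call $\beta_{\la/\mu}$ the \emph{$q$-Bernoulli number of the skew diagram} $\la/\mu$. The main formula of \cite{Z} is the case $\la=(m)$. At $q=1$ we obtain
\begin{equation}\label{gen}
\sum_\la \frac{W_\la\, s_\la(t)}{(N)_\la}=\prod_{1\le i<j\le N}\frac{t_i-t_j}{2\sinh\frac{t_i-t_j}2}\ \sum_\mu\frac{s_\mu(x)s_\mu(t)}{(N)_\mu},
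\qquad W_\la=\frac1{m!}\sum_{\alpha\in\BS_m}\chi^\la(\alpha)w(\alpha),
\end{equation}
where $m=|\la|$. This determines the average of $w$ over each conjugacy class, in particular over the arc diagrams with a given number of chords. The conjecture of \cite{KKLS} is the case $t=(t_1,0,\dots,0)$.

Outside the center the numbers $\beta_{\la/\mu}$ are replaced by explicit elements of $\BH_m$ (Theorem~\ref{ThmQ}). We show that $\omega$ tends to $w$ on every element (Theorem~\ref{ThmL}). In \cite[Example~1]{Z} this is observed in small cases and left as an open question. The limit is given by a formula valid for each single permutation (Theorem~\ref{ThmC}). Finally, (\ref{main}) has a version for any simple Lie algebra and any finite-dimensional module (Theorem~\ref{ThmG}).

The closest earlier results, besides \cite{Z}, are the following. Molev \cite{Mo} computed the classical elements $W_{(m)}$ and $W_{(1^m)}$, and orthogonal and symplectic analogues, in a basis of shifted symmetric polynomials. Harish-Chandra images are known for all quantum immanants \cite{OO} and $q$-immanants \cite{JLM}. These are traces of shifted products of matrices, while a weight system is a trace of an unshifted product. Identity (\ref{gen}) can also be extracted from Duflo's theorem \cite{D}. We include it as the common specialization of (\ref{main}) and of the formula for single permutations. The idea of computing $\omega$ through the characteristic mapping is taken from \cite{Z}. The count in Lemma~\ref{LemCut} is Fulman's formula for a riffle shuffle followed by a cut \cite{F}.

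Section~\ref{s-outline} sketches the argument. Section~\ref{s-prel} collects the facts we quote and states the main theorems. Section~\ref{s-limit} establishes the classical limit, and Section~\ref{s-calc} contains the calculations. Section~\ref{s-other} deals with other Lie algebras.

\section{Outline of the proof}\label{s-outline}

The quantum and the classical values are computed independently and then compared.
\begin{itemize}
\item The weight system $\omega$ is an alternating sum of values of the characteristic mapping. Each of them is a Markov trace against a conjugate of an explicit central element. The binomial formula for Schur polynomials converts this sum into the Schur expansion.
\item The values of $w$ are multilinear Taylor coefficients of a character of $GL(N)$ at a product of $m$ exponentials. Weyl's formula and a count of cyclic words give these coefficients.
\item The recursion for $\omega$ has no poles at $q=1$, and there it becomes the recursion for $w$. Nakayama's lemma turns this into the statement that $\omega$ tends to $w$. Comparing the two expansions gives the limits of all coefficients.
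\end{itemize}

\section{Preliminaries}\label{s-prel}

\subsection{The $\gl$-weight system}

Permutations are multiplied from right to left. For $\alpha\in\BS_m$, the $\gl(N)$-weight system is
$$
w(\alpha)=\sum_{i_1,\dots,i_m=1}^N E_{i_1i_{\alpha(1)}}\cdots E_{i_mi_{\alpha(m)}}=\tr\,(E_1\cdots E_mP_{\alpha^{-1}})\in ZU\gl(N).
$$
Here $E=\|E_{ij}\|$ is the matrix of generators, $E_k$ is its copy in the $k$th factor of $(\BC^N)^{\otimes m}$, and $P_\gamma$ moves the $k$th factor to position $\gamma(k)$. We identify a central element with its eigenvalue on the irreducible module of highest weight $\Lambda$. This eigenvalue is a symmetric polynomial in $x_i=\Lambda_i+\frac{N+1}2-i$. The Perelomov--Popov formula reads
\begin{equation}\label{PP}
\tr E^k=\sum_{i=1}^N\left(x_i+\frac\nu2\right)^k\prod_{j\ne i}\frac{x_i-x_j-1}{x_i-x_j}.
\end{equation}

\subsection{The quantum $\gl$-weight system}

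We use the conventions of \cite{Z}. The algebra $\BH_m$ has generators $g_1,\dots,g_{m-1}$, subject to the braid relations and $g_i^2=1+zg_i$. Its standard basis is $T_\gamma$, $\gamma\in\BS_m$. The characters are labelled so that $\chi^{(m)}(g_i)=q$, and they branch as those of $\BS_m$. Put $C_{ij}=g_{j-1}\cdots g_i$ and $C_{ii}=1$.

Let $R$ be the Drinfeld--Jimbo matrix on $\BC(q)^N\otimes\BC(q)^N$, which is the flip at $q=1$. Let $\rho:g_i\mapsto R_i=R_{i,i+1}$ be the corresponding representation of $\BH_m$. Write $\langle X\rangle_{k,m}$ for the trace of $D_k\cdots D_mX$ over the factors $k,\dots,m$, where $D=\mathrm{diag}(q^{1-2N},q^{3-2N},\dots,q^{-1})$.

The generating matrix $M$ of the Reflection Equation algebra satisfies $R_1M_1R_1M_1=M_1R_1M_1R_1$. Put $M_{\ov1}=M_1$, $M_{\ov{i+1}}=R_iM_{\ov i}R_i^{-1}$ and $L_{\ov i}=(1-M_{\ov i})/z$. For $y\in\BH_m$, the quantum weight system, the characteristic mapping and the Markov trace are
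$$
\omega(y)=\langle L_{\ov1}\cdots L_{\ov m}\,\rho(y)\rangle_{1,m},\qquad
\chi_m(y)=\langle M_{\ov1}\cdots M_{\ov m}\,\rho(y)\rangle_{1,m},\qquad
\tau(y)=\langle\rho(y)\rangle_{1,m}.
$$
We quote four facts.

\smallskip
(F1) \emph{Traces} \cite[Section~4]{Z}. We have $\langle R_iX\rangle_{1,m}=\langle XR_i\rangle_{1,m}$ and $\langle\rho(y)\rangle_{m,m}=\rho(\BT r_my)$. Here $\BT r_m:\BH_m\to\BH_{m-1}$ is the map of $\BH_{m-1}$-bimodules with $1\mapsto q^{-1}[N]_q$ and $g_{m-1}\mapsto1$.

\smallskip
(F2) \emph{The Harish-Chandra isomorphism} \cite{GPS}. The values of $\chi_m$ and $\omega$ are identified with symmetric polynomials in $\xi_1,\dots,\xi_N$, in such a way that
\begin{equation}\label{Frob}
\chi_m(y)=q^{-m}\sum_{\la\vdash m}\chi^\la(y)\,s_\la(\xi).
\end{equation}
In \cite{Z} this identification is specified on the values $\chi_m(C_{1m})$. The two descriptions agree by Ram's Frobenius formula \cite{R}. As in \cite{Z}, we set
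\begin{equation}\label{xi}
\xi_i=q^{-\nu}-(q^2-1)x_i.
\end{equation}

(F3) \emph{Casimir elements} \cite[Sections~3,~4]{GS}. With $l_i=(1-\xi_i)/z=qx_i+(1-q^{-\nu})/z$,
\begin{equation}\label{qPP}
\omega(C_{1k})=q^{-1}\sum_{i=1}^Nl_i^k\prod_{j\ne i}\frac{l_i-q^{-2}l_j-q^{-1}}{l_i-l_j}.
\end{equation}

(F4) \emph{The recursion} \cite[Definition~9, Proposition~15]{Z}. The weight system $\omega$ is multiplicative under concatenation $\BH_k\otimes\BH_n\to\BH_{k+n}$. With $b_i=g_ig_{i+1}\cdots g_{m-1}$ and $b_m=1$,
\begin{equation}\label{rec}
\omega(g_iy-yg_i)=\omega\bigl(\BT r_m(b_{i+1}^{-1}yb_{i+1}-b_i^{-1}yb_i)\bigr),\qquad y\in\BH_m .
\end{equation}

Quantum Schur--Weyl duality and the hook-content formulas \cite[I.3]{Mac} give
\begin{equation}\label{tau}
\tau=q^{-m}\sum_{\la\vdash m}d_\la\chi^\la,\qquad
d_\la:=s_\la(1,q^{-2},\dots,q^{-2\nu})=q^{-\nu|\la|}\,\frac{(N)_\la\,\varphi_\la}{j_\la}.
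\end{equation}

Let $A\subset\BC(q)$ be the local ring of functions regular at $q=1$, and let $\BH^A_m$ be the $A$-span of the $T_\gamma$. Setting $q=1$ defines a homomorphism $\BH_m^A\to\BC[\BS_m]$, $y\mapsto\bar y$, with $\ov{T_\gamma}=\gamma$. The idempotent $e_\la$ belongs to $\BH_m^A$, and $\bar e_\la=\frac{f^\la}{m!}\sum_\gamma\chi^\la(\gamma)\gamma$, see \cite[Chapters~7,~9]{GP}.

\subsection{Statement of the main theorems}

For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,m\}$ put $r_I=C_{1i_1}C_{2i_2}\cdots C_{ki_k}$. We regard $\BH_k$ as a subalgebra of $\BH_m$, and set $e_\varnothing=1$.

\begin{defn}
For $|\mu|\le m$, the \emph{$q$-Bernoulli element} $\BB_{m,\mu}\in\BH_m$ is
$$
\BB_{m,\mu}=\frac{q^{N|\mu|}}{z^{m-|\mu|}}\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|-|\mu|}\;r_I\Biggl(\,\sum_{\ka\vdash|I|}j_\ka\frac{\varphi_{\ka/\mu}}{\varphi_\ka}\,e_\ka\Biggr)r_I^{-1}.
$$
\end{defn}

\begin{thm}\label{ThmQ}\it
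Let $N,m\ge1$.
\begin{enumerate}
\item[\rm(a)] For every $y\in\BH_m$,
$$\omega(y)=\sum_{|\mu|\le m}\tau(y\,\BB_{m,\mu})\,\frac{s_\mu(x)}{(N)_\mu}.$$
\item[\rm(b)] Formula {\rm(\ref{main})} holds for every $\la\vdash m$ with at most $N$ parts.
\end{enumerate}
\end{thm}

The remaining central idempotents are annihilated by $\rho$, hence by $\omega$.

The classical answer involves two kinds of symmetric functions. The first is
$$
J=\exp\Biggl(-\sum_{r\ge1}\frac{B_{2r}}{4r\,(2r)!}\sum_{a=0}^{2r}(-1)^a\binom{2r}{a}p_ap_{2r-a}\Biggr),\qquad p_0:=N,
$$
where $B_{2r}$ are the Bernoulli numbers. Since $\log\frac{\sinh(u/2)}{u/2}=\sum_{r\ge1}\frac{B_{2r}u^{2r}}{2r(2r)!}$, the value of $J$ on $N$ variables is the product over $i<j$ in (\ref{gen}). Put
$$B_{\la/\mu}=\langle s_{\la/\mu},J\rangle=\langle s_\la,Js_\mu\rangle.$$
This is a polynomial in $N$, and it vanishes when $|\la/\mu|$ is odd.

For the second kind, let $c$ be a cycle of length $n$ with $a$ \emph{excedances}, that is, elements $k$ with $c(k)>k$. Define
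$$
\pi_c=\sum_{k=1}^n p_k\cdot\frac{d^{k-1}}{du^{k-1}}\binom{u+a-1}{n-1}\bigg|_{u=0}.
$$
For a permutation $\sigma$, let $\pi_\sigma$ be the product of the $\pi_c$ over all its cycles, fixed points included.

\begin{thm}\label{ThmC}\it
Let $N,m\ge1$.
\begin{enumerate}
\item[\rm(a)] For every $\alpha\in\BS_m$,
$$w(\alpha)=\sum_{|\mu|\le m}\frac{s_\mu(x)}{(N)_\mu}\sum_{\sigma\in\BS_m}N^{\cyc(\alpha^{-1}\sigma)}\langle\pi_\sigma,Js_\mu\rangle .$$
\item[\rm(b)] For every $\la\vdash m$ we have $W_\la=\sum_{\mu\subset\la}(N)_{\la/\mu}B_{\la/\mu}\,s_\mu(x)$. Equivalently, {\rm(\ref{gen})} holds. The average of $w$ over the conjugacy class of $\alpha$ is $\sum_{\la\vdash m}\chi^\la(\alpha)W_\la$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ThmL}\it
Let $N,m\ge1$.
\begin{enumerate}
\item[\rm(a)] For every $\gamma\in\BS_m$, the polynomial $\omega(T_\gamma)$ in $x$ has coefficients in $A$, and its value at $q=1$ is $w(\gamma^{-1})$.
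\item[\rm(b)] The numbers $\beta_{\la/\mu}$ are regular at $q=1$ and take the values $B_{\la/\mu}$ there.
\item[\rm(c)] If $N\ge m$, then $\BB_{m,\mu}\in\BH_m^A$ and $\ov{\BB_{m,\mu}}=\sum_{\sigma\in\BS_m}\langle\pi_\sigma,Js_\mu\rangle\,\sigma$.
\end{enumerate}
\end{thm}

The inverse in (a) reflects only the order in which permutations are multiplied. In \cite{Z}, too, the element $g_2g_1$ represents the cycle $(123)$.

\begin{ex}
We have $J=1-\frac1{24}(Np_2-p_1^2)+\dots$, so $B_{(2)}=\frac{1-N}{24}$ and $B_{(1,1)}=\frac{1+N}{24}$. The first value outside the one-row and one-column families is
$$W_{(2,1)}=s_{(2,1)}(x)+\frac{N^2-1}{12}\,s_{(1)}(x).$$
Next, $\pi_{(123)}=p_3+\frac12p_2$ and $\pi_{(132)}=p_3-\frac12p_2$. Theorem~\ref{ThmC}(a) gives
$$
w(123)-w(132)=(N^3-N)\left(\frac{s_{(2)}(x)}{N(N+1)}-\frac{s_{(1,1)}(x)}{N(N-1)}-\frac N{12}\right)=N\tr E^2-(\tr E)^2,
$$
in agreement with the recursion.
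\end{ex}

\section{The classical limit of the quantum weight system}\label{s-limit}

Define a linear map on $\BC[\BS_m]$ by $w^*(\gamma)=w(\gamma^{-1})=\tr(E_1\cdots E_mP_\gamma)$.

\begin{lemma}\label{LemClassRec}
The map $w^*$ is multiplicative under concatenation, $w^*(\ov{C_{1k}})=\tr E^k$, and $w^*$ satisfies (\ref{rec}) specialized at $q=1$.
\end{lemma}

\begin{proof}
The first two assertions are immediate from the definition. Let $P$ be the flip of the factors $i$ and $i+1$. The relations of $U\gl(N)$ say that $E_iE_{i+1}P-PE_iE_{i+1}=E_i-E_{i+1}$. Denote by $\mathbf E^{(i)}$ the product $E_1\cdots E_m$ with the factor $E_i$ omitted. For any scalar matrix $Y$ we get
$$\tr\bigl(E_1\cdots E_m(PY-YP)\bigr)=\tr\bigl(\mathbf E^{(i+1)}Y\bigr)-\tr\bigl(\mathbf E^{(i)}Y\bigr).$$
Now $\mathbf E^{(i)}=P_{\bar b_i}E_1\cdots E_{m-1}P_{\bar b_i}^{-1}$, and the trace of a permutation matrix over the last factor is given by $\BT r_m$ at $q=1$. This yields the recursion.
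\end{proof}

\begin{lemma}\label{LemSpan}
The $A$-module $\BH^A_m$ is spanned by the commutators $g_iy-yg_i$ with $y\in\BH_m^A$, together with the concatenations of elements $C_{1k_1},\dots,C_{1k_r}$ with $k_1+\dots+k_r=m$.
\end{lemma}

\begin{proof}
The ring $A$ is local and $\BH_m^A$ is finitely generated. By Nakayama's lemma it is enough to check the statement at $q=1$. Every permutation is conjugate to a concatenation of the cycles $\ov{C_{1k}}$. Conjugation by an adjacent transposition $s$ changes $\gamma$ by the commutator $s(\gamma s)-(\gamma s)s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmL}(a)]
We show by induction on $m$ that
\begin{equation}\label{lim}
\omega(y)\in A[x]\quad\text{and}\quad\omega(y)|_{q=1}=w^*(\bar y)\qquad\text{for all }y\in\BH^A_m .
\end{equation}
This property is preserved by $A$-linear combinations, so we check it on the elements of Lemma~\ref{LemSpan}.

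After multiplication by $\prod_{i<j}(l_i-l_j)$, the right side of (\ref{qPP}) becomes an antisymmetric polynomial in the $l_i$ over $A$. Hence it is itself a polynomial in the $l_i$ over $A$. Also $l_i\in A[x]$ and $l_i|_{q=1}=x_i+\nu/2$. Thus (\ref{qPP}) specializes to (\ref{PP}), which proves (\ref{lim}) for $y=C_{1k}$. By (F4) and Lemma~\ref{LemClassRec} it holds for concatenations. This includes the case $m=1$.

For a commutator apply (\ref{rec}). The argument on its right side lies in $\BH_{m-1}^A$, because $g_i^{-1}=g_i-z$ and $\BT r_m$ is defined over $A$. The induction hypothesis and Lemma~\ref{LemClassRec} finish the proof.
\end{proof}

\section{Calculation of the quantum and classical values}\label{s-calc}

\subsection{The quantum weight system}

The next lemma is a form of \cite[Proposition~17]{Z} in which all terms are traces on the same algebra $\BH_m$.

\begin{lemma}\label{LemExp}
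Put $Z_k=\sum_{\ka\vdash k}d_\ka^{-1}s_\ka(\xi)\,e_\ka$. Then, for $y\in\BH_m$,
$$\omega(y)=z^{-m}\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,\tau\bigl(y\,r_IZ_{|I|}r_I^{-1}\bigr).$$
\end{lemma}

\begin{proof}
By the braid relations, $R_j$ commutes with $M_{\ov i}$ unless $j\in\{i-1,i\}$. Let $I=\{i_1<\dots<i_k\}$. The matrix $\rho(C_{ai_a})$ conjugates $M_{\ov a}$ to $M_{\ov{i_a}}$, and it commutes with $M_{\ov b}$ for $b<a$ and for $b>i_a$. Using this for $a=1,\dots,k$ in turn, we get
\begin{equation}\label{conj}
M_{\ov{i_1}}\cdots M_{\ov{i_k}}=\rho(r_I)\,M_{\ov1}\cdots M_{\ov k}\,\rho(r_I)^{-1}.
\end{equation}
Set $y'=\BT r_{k+1}\cdots\BT r_m(r_I^{-1}yr_I)\in\BH_k$. Then
$$\langle M_{\ov{i_1}}\cdots M_{\ov{i_k}}\rho(y)\rangle_{1,m}=\chi_k(y')=\tau(Z_ky')=\tau(Z_kr_I^{-1}yr_I).$$
The first and last equalities use (F1), and the middle one compares (\ref{Frob}) with (\ref{tau}). It remains to expand $\prod_i(1-M_{\ov i})$ and to use the cyclicity of $\tau$.
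\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmQ}]
(a) The binomial formula \cite[I.3, Example~10]{Mac} states that
$$s_\ka(u-v_1,\dots,u-v_N)=\sum_{\mu\subset\ka}(-1)^{|\mu|}u^{|\ka/\mu|}\det\left[\binom{\ka_i+N-i}{\mu_j+N-j}\right]s_\mu(v).$$
Take the factorials of $\ka_i+N-i$ out of the rows and those of $\mu_j+N-j$ out of the columns. By Aitken's formula $\varphi_{\ka/\mu}=\det[1/(\ka_i-\mu_j-i+j)!]$, the determinant equals $(N)_{\ka/\mu}\varphi_{\ka/\mu}$. Substitute $u=q^{-\nu}$ and $v=qzx$, in accordance with (\ref{xi}), and divide by the expression for $d_\ka$ in (\ref{tau}):
$$\frac{s_\ka(\xi)}{d_\ka}=\sum_{\mu\subset\ka}(-q^Nz)^{|\mu|}\,j_\ka\frac{\varphi_{\ka/\mu}}{\varphi_\ka}\cdot\frac{s_\mu(x)}{(N)_\mu}.$$
Inserting this in Lemma~\ref{LemExp} gives (a).

(b) By (\ref{tau}), $\tau(e_\la y)=q^{-Nm}(N)_\la\varphi_\la j_\la^{-1}\chi^\la(y)$. By the branching rule, $\chi^\la(r_Ie_\ka r_I^{-1})=f^\ka f^{\la/\ka}$ for each of the $\binom m{|\ka|}$ subsets $I$ of size $|\ka|$. Since
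$$\binom m{|\ka|}\frac{f^\ka f^{\la/\ka}}{f^\la}=\frac{\varphi_\ka\varphi_{\la/\ka}}{\varphi_\la},$$
we obtain $\tau(e_\la\BB_{m,\mu})/f^\la=(N)_\la\,j_\la^{-1}\beta_{\la/\mu}$ for $\mu\subset\la$, and zero otherwise. Now apply (a) to $y=e_\la$.
\end{proof}

\begin{rem}
For one-row diagrams,
$$j_{(k)}=q^{-\nu k}\,\frac{(\nu+k)!}{\nu!\,k!}\cdot\frac{[\nu]_q!\,[k]_q!}{[\nu+k]_q!},\qquad
\beta_{(m)/(m-l)}=q^{-\nu m-2l}\,\frac{[\nu]_q!}{\nu!\,l!}\;\beta_l^{(\nu+m-l,\,\nu)}\Bigl(\frac\nu2\Bigr).$$
Here $\beta_l^{(h,k)}$ is the Carlitz $q$-Bernoulli polynomial \cite{C}, normalized as in \cite{Z}. So (\ref{main}) reduces to \cite[(6.1)]{Z}.
\end{rem}

\begin{rem}
Let $\mathcal J$ be the operator $s_\ka(t)\mapsto j_\ka s_\ka(t)$, and put $b=q^{-N}/z$. By the Pieri rule, $e^{bp_1}s_\ka=\sum_\la b^{|\la/\ka|}\varphi_{\la/\ka}s_\la$. Hence (\ref{main}) is equivalent to the following quantum version of (\ref{gen}):
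$$\sum_\la\frac{j_\la\Omega_\la\,s_\la(t)}{(N)_\la}=e^{bp_1(t)}\,\mathcal J\,e^{-bp_1(t)}\sum_\mu\frac{s_\mu(x)s_\mu(t)}{(N)_\mu}.$$
\end{rem}

\subsection{The classical weight system}

Let $X_1,\dots,X_m$ be $N\times N$ matrices, and let $\ep_1,\dots,\ep_m$ be commuting variables with $\ep_k^2=0$. Put
$$G=(1+\ep_1X_1)\cdots(1+\ep_mX_m),\qquad T=\log G.$$
For a cycle $c=(k_1\,k_2\dots k_n)$ on a nonempty subset of $\{1,\dots,m\}$, write $\ep_c=\ep_{k_1}\cdots\ep_{k_n}$ and $\tr_c=\tr(X_{k_1}\cdots X_{k_n})$. For $\sigma\in\BS_m$, let $\tr_\sigma$ be the product of the $\tr_c$ over its cycles.

\begin{lemma}\label{LemCut}
For $k\ge1$ we have $\tr T^k=\sum_c\langle\pi_c,p_k\rangle\,\ep_c\tr_c$, where $c$ runs over all such cycles.
\end{lemma}

\begin{proof}
Let $u$ be a positive integer, and expand $G^u$. An occurrence of the word $X_{k_1}\cdots X_{k_n}$ is a weakly increasing choice of $n$ of the $u$ copies of $G$, strictly increasing wherever $k_i>k_{i+1}$. A word with $d$ descents therefore occurs $\binom{u+n-1-d}n$ times.

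A cycle $c$ of length $n$ with $a$ excedances can be cut into a word in $n$ ways. Of these words, $a$ have $n-a$ descents and $n-a$ have $n-a-1$ descents. Together they occur
$$a\binom{u+a-1}n+(n-a)\binom{u+a}n=u\binom{u+a-1}{n-1}$$
times. Thus $\tr e^{uT}=N+\sum_cu\binom{u+a-1}{n-1}\ep_c\tr_c$. Both sides are polynomials in $u$. Differentiate $k$ times at $u=0$ and use $\langle p_k,p_k\rangle=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
(a) Let $U$ be the irreducible $GL(N)$-module corresponding to $x$. Such points $x$ are Zariski dense, so it suffices to verify the formula on $U$. If a matrix $S$ has eigenvalues $t_1,\dots,t_N$, Weyl's formulas give
$$\frac{\tr_Ue^S}{\dim U}=\frac{\det[e^{x_it_j}]}{\prod_{i<j}2\sinh\frac{t_i-t_j}2}\prod_{i<j}\frac{j-i}{x_i-x_j}.$$
Expand the exponentials and apply the Cauchy--Binet formula. Since $\prod_i(\mu_i+N-i)!=(N)_\mu\prod_{i<j}(j-i)$, the right side is the value at $t$ of the symmetric function
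$$\Psi=J\sum_\mu\frac{s_\mu(x)}{(N)_\mu}\,s_\mu .$$
In other words, $\tr_Ue^S/\dim U$ is obtained from $\Psi$ by the substitution $p_k=\tr S^k$. This is an identity of power series in the entries of $S$, so we may take $S=T$. By the reproducing property of the Cauchy kernel and Lemma~\ref{LemCut},
$$\frac{\tr_UG}{\dim U}=\Bigl\langle\exp\sum_{k\ge1}\frac{p_k\tr T^k}k,\ \Psi\Bigr\rangle=\Bigl\langle\exp\sum_c\ep_c\tr_c\cdot\,\pi_c,\ \Psi\Bigr\rangle .$$
Take the coefficient of $\ep_1\cdots\ep_m$. With the product on the left taken in $U\gl(N)$, we get
$$\frac{\tr_U(X_1\cdots X_m)}{\dim U}=\sum_{\sigma\in\BS_m}\langle\pi_\sigma,\Psi\rangle\tr_\sigma .$$
Now let $X_k$ be the matrix unit with indices $(i_k,i_{\alpha(k)})$, and sum over $i_1,\dots,i_m$. The left side becomes $w(\alpha)$. The term $\tr_\sigma$ equals $1$ if $i_{\alpha(k)}=i_{\sigma(k)}$ for all $k$, and $0$ otherwise, so it sums to $N^{\cyc(\alpha^{-1}\sigma)}$. Hence
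\begin{equation}\label{wPsi}
w(\alpha)=\sum_\sigma N^{\cyc(\alpha^{-1}\sigma)}\langle\pi_\sigma,\Psi\rangle .
\end{equation}
This is (a), because $\pi_\sigma$ has degree at most $m$.

(b) Apply Lemma~\ref{LemCut} to the $1\times1$ matrices $X_k=1$. Then $T=\sum\ep_k$, so the sum of the $\pi_c$ over all cycles on a fixed $n$-element set is $(n-1)!\,p_n$. In a sum of the $\pi_\sigma$ against a class function we may therefore replace each $\pi_c$ by $p_n$, where $n$ is the length of $c$. The Frobenius formula gives $\frac1{m!}\sum_\sigma\chi^\la(\sigma)\pi_\sigma=s_\la$.

The central element $\sum_\gamma N^{\cyc(\gamma)}\gamma$ acts in the representation $\la$ by the scalar $(N)_\la$, as one sees from $s_\la(1^N)=(N)_\la\varphi_\la$. Hence $\sum_\alpha\chi^\la(\alpha)N^{\cyc(\alpha^{-1}\sigma)}=(N)_\la\chi^\la(\sigma)$. Now (\ref{wPsi}) yields
$$W_\la=(N)_\la\langle s_\la,\Psi\rangle=\sum_{\mu\subset\la}(N)_{\la/\mu}B_{\la/\mu}s_\mu(x).$$
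The first equality also shows that the characters with more than $N$ rows contribute zero. The formula for class averages follows from the orthogonality of characters.
\end{proof}

\begin{rem}\label{RemUniv}
The coefficients in Theorem~\ref{ThmC}(b) are polynomials in $N$. Those in (\ref{main}) are polynomials in $N$ and $q^{\pm N}$ over $\BC(q)$. Indeed, up to a factor independent of $N$, the product $(N)_{\la/\mu}j_\ka/j_\la$ equals $(N)_{\ka/\mu}\prod_{\square\in\la/\ka}\{N+c(\square)\}$. For $N\ge m$ the power sums $p_1(x),\dots,p_m(x)$ are algebraically independent. Both formulas therefore hold for the universal weight systems of \cite{KL,Z}, with formal $N$ and arbitrary partitions.
\end{rem}

The averages over $\BS_m$ were related to the KP hierarchy in \cite{KKLS}. The averages over conjugacy classes fit into a larger family of solutions.

\begin{cor}
Let $N\notin\mathbb Z$. For the universal $\gl$-weight system, the series $\sum_\la W_\la s_\la(t)/(N)_\la$, summed over all partitions, is a KP tau function in the times $p_k(x)/k$. The $p_k(t)$ are independent formal parameters.
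\end{cor}

\begin{proof}
By Remark~\ref{RemUniv}, the series equals $J(t)\sum_\mu s_\mu(x)s_\mu(t)/(N)_\mu$. The sum is a hypergeometric tau function \cite{OS}, and $J(t)$ does not depend on the times.
\end{proof}

\subsection{The limit of the $q$-Bernoulli numbers and elements}

\begin{proof}[Proof of Theorem~\ref{ThmL}(b),(c)]
The polynomials $s_\mu(x)$ form an $A$-basis of the symmetric polynomials over $A$. So (\ref{lim}) applies to each Schur coefficient separately.

For $y=e_\la$ it says that $\Omega_\la$ is regular at $q=1$, with value $W_\la$. We have $j_\la|_{q=1}=1$ and $(N)_{\la/\mu}\ne0$. Comparing (\ref{main}) with Theorem~\ref{ThmC}(b) proves (b).

For $y=T_\gamma$, Theorems~\ref{ThmQ}(a) and~\ref{ThmC}(a) show that $\tau(T_\gamma\BB_{m,\mu})$ lies in $A$, and that its value at $q=1$ is
$$\sum_\sigma N^{\cyc(\gamma\sigma)}\langle\pi_\sigma,Js_\mu\rangle .$$
The Gram matrix $[\tau(T_\gamma T_\sigma)]$ has entries in $A$ and specializes to $[N^{\cyc(\gamma\sigma)}]$. The latter is invertible for $N\ge m$, since then $(N)_\la\neq0$ for every partition $\la$ of $m$. So the Gram matrix is invertible over $A$. Solving for the coefficients of $\BB_{m,\mu}$ in the basis $T_\sigma$ proves (c).
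\end{proof}

\begin{rem}
At $q=1$ the coefficient of $\sigma$ in $\BB_{m,\mu}$ depends only on the lengths and excedance numbers of the cycles of $\sigma$. We do not have a comparable combinatorial rule for general $q$. There the elements $\BB_{m,\mu}$, like the Carlitz numbers, are given by alternating sums whose poles cancel.
\end{rem}

\section{Other Lie algebras}\label{s-other}

\subsection{The quantum formula}

Let $\fg$ be a simple Lie algebra with an invariant form $(\cdot,\cdot)$, and let $\delta$ be half the sum of the positive roots. In this subsection $\la$ and $\ka$ denote dominant integral weights. Put $q=e^{\hbar/2}$ and, with products over the positive roots $\theta$,
$$J_\fg(t)=\prod_{\theta>0}\frac{(\theta,t)}{2\sinh\frac{(\theta,t)}2},\qquad
\Delta_\hbar(x)=\prod_{\theta>0}\frac2\hbar\sinh\frac{\hbar(\theta,x)}2 .$$
The operator $J_\fg(\partial_x)$ has constant coefficients and multiplies $e^{(v,x)}$ by $J_\fg(v)$. It acts on power series in $\hbar$ whose coefficients are polynomials in $x$.

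We work in the ribbon category of finite rank modules over $U_\hbar(\fg)$. The double braiding is normalized to be $1+\hbar\,\mathbf t+O(\hbar^2)$, where $\mathbf t$ is the Casimir tensor. Tensor product multiplicities are the classical ones, and $\qdim V_\ka=\ch_\ka(e^{\hbar\delta})$. We also need the Hopf link formula \cite[Section~3.3]{BK}. Let $U$ be irreducible of highest weight $x-\delta$. Then the partial quantum trace over $U$ of the double braiding on $U\otimes V_\ka$ is the scalar
\begin{equation}\label{Hopf}
\qdim U\cdot\frac{\ch_\ka(e^{\hbar x})}{\qdim V_\ka}.
\end{equation}

Fix any module $V$. Let $M_1$ be the double braiding of the first two factors of $U\otimes V^{\otimes m}$, and let $R_i$ be the braidings of neighboring copies of $V$. Define $M_{\ov i}$ as before, and put $L_{\ov i}=(M_{\ov i}-1)/z$. The sign is chosen so that $L$ tends to $\mathbf t$. For an endomorphism $y$ of the module $V^{\otimes m}$, set
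$$\omega_V(y)=\frac{\qtr(L_{\ov1}\cdots L_{\ov m}\,y)}{\qdim U}.$$
Let $e_\la$ be the projector onto the isotypic component of $V_\la$ in $V^{\otimes m}$, and let $\bar e_\la$ be its classical counterpart. The function $\Phi_\la(g)=\tr\bigl((g-1)^{\otimes m}\bar e_\la\bigr)$ on the simply connected group of $\fg$ does not involve $q$.

\begin{thm}\label{ThmG}\it
For all $\fg$, $V$, $m$ and $\la$,
$$\omega_V(e_\la)=\frac{J_\fg(\partial_x)\bigl(\Delta_\hbar(x)\,\Phi_\la(e^{\hbar x})\bigr)}{z^m\,J_\fg(\hbar(\la+\delta))\,\Delta_\hbar(x)} .$$
\end{thm}

\begin{proof}
Let $n_{k,\ka}$ be the multiplicity of $V_\ka$ in $V^{\otimes k}$ times the multiplicity of $V_\la$ in $V_\ka\otimes V^{\otimes(m-k)}$. The product of $e_\la$ with the projector $e_\ka$ in the first $k$ factors is a projector onto $n_{k,\ka}$ copies of $V_\la$.

Expand $\prod_i(M_{\ov i}-1)$. Equation (\ref{conj}) is an identity of braids, and $e_\la$ commutes with the $R_i$. So all subsets of size $k$ contribute equally. The product $M_{\ov1}\cdots M_{\ov k}$ is the double braiding of $U$ with $V^{\otimes k}$. By (\ref{Hopf}),
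$$z^m\omega_V(e_\la)=\sum_{k,\ka}(-1)^{m-k}\binom mkn_{k,\ka}\,\frac{\qdim V_\la}{\qdim V_\ka}\,\ch_\ka(e^{\hbar x}).$$

For a $\fg$-endomorphism $y$ of $V^{\otimes k}$, Schur's lemma gives $\tr(g^{\otimes k}y)=\sum_\ka\tr(\bar e_\ka y)\ch_\ka(g)/\dim V_\ka$. Applying this to the partial traces of $\bar e_\la$, we find
$$\Phi_\la(g)=\sum_{k,\ka}(-1)^{m-k}\binom mkn_{k,\ka}\,\frac{\dim V_\la}{\dim V_\ka}\,\ch_\ka(g).$$

By Weyl's formulas, $\dim V_\ka/\qdim V_\ka=J_\fg(\hbar(\ka+\delta))/J_\fg(\hbar\delta)$. So at $g=e^{\hbar x}$ each term of the first sum is the corresponding term of the second, multiplied by $J_\fg(\hbar(\ka+\delta))/J_\fg(\hbar(\la+\delta))$. Finally, $\Delta_\hbar(x)\ch_\ka(e^{\hbar x})$ is a linear combination of the exponentials $e^{\hbar(v,x)}$ with $v$ in the Weyl orbit of $\ka+\delta$. It is thus an eigenfunction of $J_\fg(\partial_x)$ with eigenvalue $J_\fg(\hbar(\ka+\delta))$. The theorem follows.
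\end{proof}

Duflo's theorem \cite{D}, combined with Harish-Chandra's formula for radial parts \cite{HC}, says the following for semisimple $\fg$. The symmetrization of an invariant polynomial $P$ acts on $U$ by the scalar
\begin{equation}\label{Duflo}
\Delta_0(x)^{-1}J_\fg(\partial_x)\bigl(\Delta_0(x)P(x)\bigr).
\end{equation}
At $\hbar=0$, Theorem~\ref{ThmG} becomes this formula for $P(x)=\tr(x^{\otimes m}\bar e_\la)$. The differential operator is the same for all values of $\hbar$.

\subsection{Average values of the $\so$- and $\spl$-weight systems}

Let $\fg$ be $\so(N)$ with $N\ge3$, or $\spl(N)$, and let $n$ be its rank. Its standard generators are $F_{ij}=E_{ij}-\eta_i\eta_jE_{N+1-j,N+1-i}$. All $\eta_i$ equal $1$ for $\so(N)$. For $\spl(N)$, $\eta_i=1$ if $i\le n$ and $\eta_i=-1$ otherwise. Define $w_\fg(\alpha)$ by replacing $E_{ij}$ with $F_{ij}$ in $w(\alpha)$; compare \cite{KY}.

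We use the coordinates $x_i=\Lambda_i+\delta_i$, where $\Lambda_i$ is the highest weight evaluated on $F_{ii}$. The product $J_\fg(t)$ runs over the roots $t_i\pm t_j$, together with $t_i$ for $\so(2n+1)$ and $2t_i$ for $\spl(2n)$. It is a symmetric series in $t^2=(t_1^2,\dots,t_n^2)$. For partitions with at most $n$ parts, let $B^\fg_{\la/\mu}$ be the coefficient of $s_\la(t^2)$ in $J_\fg(t)s_\mu(t^2)$.

\begin{thm}\label{ThmSO}\it
The average of $w_\fg$ over a conjugacy class with a cycle of odd length is zero. Its average over the class of cycle type $(2\ka_1,\dots,2\ka_r)$ is
$$2^r\sum_{\la\vdash|\ka|}\chi^\la(\ka)\sum_{\mu\subset\la}B^\fg_{\la/\mu}\,s_\mu(x^2)\prod_{\square\in\la/\mu}(N+2c(\square))(N+2c(\square)\mp1).$$
Here $\ka$ is arbitrary and $\la$ has at most $n$ parts. The upper sign is for $\so(N)$ and the lower sign is for $\spl(N)$.
\end{thm}

\begin{proof}
Conjugating $\alpha$ permutes the factors in $w_\fg(\alpha)$. So the class average is the symmetrization of the invariant polynomial $\prod\tr F^{k}$, with one factor for each cycle length $k$. On diagonal matrices, $\tr F^k$ is zero for odd $k$ and equals $2p_{k/2}(x^2)$ for even $k$. By the Frobenius formula it remains to evaluate (\ref{Duflo}) at $P=s_\la(x^2)$.

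Up to a constant independent of $\la$, the product $\Delta_0(x)s_\la(x^2)$ is $a_\la=\det[x_j^{2(\la_i+n-i)+\epsilon}]$. Here $\epsilon=0$ for $\so(2n)$, and $\epsilon=1$ otherwise. These determinants are orthogonal for the product $(a,b)=a(\partial)b|_{x=0}$, and
$$(a_\la,a_\la)=n!\prod_i\bigl(2(\la_i+n-i)+\epsilon\bigr)!\,.$$
The operator $J_\fg(\partial)$ preserves their span and is adjoint to multiplication by $J_\fg$. The coefficient of $a_\mu$ in $J_\fg(\partial)a_\la$ is therefore $B^\fg_{\la/\mu}(a_\la,a_\la)/(a_\mu,a_\mu)$. It vanishes unless $\mu\subset\la$, and then the ratio of norms is the stated product over boxes.
\end{proof}

The average $W^{\so}_{2k}$ of $w_{\so(N)}$ over all of $\BS_{2k}$ corresponds to $P=s_{(k)}(x^2)$. Evaluating $J_\fg$ at $(t,0,\dots,0)$ gives
$$\sum_{k\ge0}\frac{W^{\so}_{2k}\,t^{2k}}{(2k+N-2)!}=\left(\frac t{2\sinh(t/2)}\right)^{N-2}\sum_{k\ge0}\frac{s_{(k)}(x^2)\,t^{2k}}{(2k+N-2)!}.$$
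For earlier work on this one-row case see \cite{Mo,KKLS}.

\end{document}
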